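\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}{\bf\Large
Sharp asymptotics for the Gaussian curvature equation in $\R^2$\\[2mm]
with arbitrary nonpositive curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the equation
$$\Delta u+K(x)e^{2u}=0\quad\mbox{in }\R^2,$$
where $K\le0$ is only assumed to be locally bounded. For all $\alpha,\gamma>0$, we find a necessary and sufficient condition for the existence of a solution which, near infinity, equals $\alpha\ln|x|$ plus a bounded harmonic function up to $O(|x|^{-\gamma})$. This replaces the hypothesis of a theorem of Chen, Ye and Zhou by the optimal one, and their decay exponent $\frac{2\beta}{1+2\beta}$ by $\min\{1,2\beta\}$. With no further assumption on $K$, we then describe every solution of logarithmic growth, up to a bounded error, by a variational formula. We also show that a series of Wiener type decides whether $u-\alpha\ln|x|$ converges in the mean.
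\end{abstract}

\section{Introduction}
This paper concerns the behavior at infinity of solutions to
\begin{equation}\label{eq}
\Delta u+K(x)e^{2u}=0\quad\mbox{in }\R^2 .
\end{equation}
Throughout, $K\in L^\infty_{loc}(\R^2)$ is nonpositive and does not vanish almost everywhere. Solutions are continuous distributional solutions, so they belong to $W^{2,p}_{loc}$ for all $p<\infty$. Geometrically, \eqref{eq} says that $e^{2u}|dx|^2$ has Gaussian curvature $K$, and $\int Ke^{2u}dx$ is the total curvature of this metric.

\medskip
For $|K|\le C|x|^{-\ell}$ with $\ell>2$, Ni \cite{N} constructed solutions such that
\begin{equation}\label{b1}
u(x)=\alpha\ln|x|+O(1)\quad\mbox{as }|x|\to\infty .
\end{equation}
McOwen \cite{McO} obtained, for all $0<\alpha<\frac{\ell-2}2$,
\begin{equation}\label{b2}
u(x)=\alpha\ln|x|+c+o(1)\quad\mbox{as }|x|\to\infty,
\end{equation}
with a power rate of convergence. Cheng and Ni \cite{CN1,CN2} classified the solutions when $K\sim-|x|^{-\ell}$, and introduced the case $p=1$ of the exponents
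$$\alpha_p(K)=\sup\Big\{\alpha\in\R:\int_{\R^2}|K|^p(1+|x|)^{2\alpha p+2(p-1)}dx<\infty\Big\},\qquad \sup\emptyset=-\infty .$$
They proved \eqref{b1} for $0<\alpha<\alpha_1(K)$ when $K$ has polynomial growth; see also Chanillo--Kiessling \cite{CK} for bounded $K$. In the same range, Cheng and Lin \cite{CL} found solutions of total curvature $-2\pi\alpha$ without any growth condition, but these need not satisfy \eqref{b1}.

\medskip
The work closest to ours is that of Chen, Ye and Zhou \cite{CYZ}, who introduced $\alpha_p(K)$ for $p>1$ and assumed
$$\alpha_1(K)>0\quad\mbox{and}\quad\alpha_p(K)>-\infty\ \mbox{ for some }p>1.\leqno{(\mathbb H_1)}$$
Their Theorem 1.1 gives, for each $0<\alpha<\alpha_1(K)$, a unique solution with \eqref{b1}, and shows that
\begin{equation}\label{cyz}
u(x)=\alpha\ln|x|+c+o\big(|x|^{-\frac{2\beta}{1+2\beta}}\big)\quad\mbox{for all }0<\beta<\alpha_1(K)-\alpha .
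\end{equation}
They also gave a curvature for which \eqref{b1} fails in part of this range. Related results for $Q$-curvature are due to Huang, Ye and Zhou \cite{HYZ}. Sharp remainder estimates at an isolated singularity, for strictly negative H\"older curvature, are due to Kraus and Roth \cite{KR1}.

\medskip
We determine the optimal hypothesis, rate and range of $\alpha$ in the theorem of \cite{CYZ}. We also describe the solutions when the optimal hypothesis fails.

We identify $\R^2$ with $\mathbb C$ and write
$$D_x=B_{|x|/2}(x),\qquad A_r=B_{2r}\setminus B_r,\qquad k_\alpha(x)=|K(x)||x|^{2\alpha}.$$
The mean of $v$ over $\partial B_r$ is denoted by $\bar v(r)$ and is also regarded as a radial function. Set
$$\cP f(x)=\frac1{2\pi}\int_{D_x}|f(y)|\ln\frac{|x|}{2|x-y|}\,dy,\qquad
\alpha_\sharp(K)=\sup\big\{\alpha\in\R:\ \cP K(x)=O(|x|^{-2\alpha})\big\}.$$
Thus $\cP f(x)$ is the Green potential of $|f|$ in $D_x$, evaluated at the center. The symbols $O$ and $o$ refer to infinity unless otherwise indicated. Given $\gamma>0$, we look for expansions
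\begin{equation}\label{exp}
u(x)=\alpha\ln|x|+c+{\rm Re}\sum_{1\le m<\gamma}\frac{b_m}{x^m}+\rho(x),\qquad c\in\R,\ b_m\in\mathbb C .
\end{equation}

\begin{teo}\label{T1}
Let $\alpha,\gamma>0$. Equation \eqref{eq} has a solution satisfying \eqref{exp} with $\rho=O(|x|^{-\gamma})$ if and only if
\begin{equation}\label{C1}
\cP K(x)=O(|x|^{-2\alpha-\gamma})
\end{equation}
and, in case $\gamma$ is an integer,
\begin{equation}\label{C2}
\sup_{r>0}\Big|\int_{B_r}y^\gamma k_\alpha(y)\,dy\Big|<\infty .
\end{equation}
This solution is unique and has total curvature $-2\pi\alpha$.
\end{teo}

We say that a solution has \emph{order} $\alpha\in\R$ if $\limsup_{|x|\to\infty}u(x)/\ln|x|=\alpha$. As recalled in Section 2, $\alpha$ is then positive and there is at most one solution of order $\alpha$. We denote it by $u_\alpha$. It exists at least for all finite $\alpha\in(0,\alpha_1(K)]$, where it is the solution of Cheng and Lin (Remark \ref{rCL}). The next result treats the limiting cases $\gamma=0$ and $\alpha=\alpha_1(K)$.

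\begin{teo}\label{T2}
Let $0<\alpha<\infty$.
\begin{enumerate}
\item[(i)] A solution with \eqref{b1} exists if and only if $|x|^{2\alpha}\cP K=O(1)$ and
\begin{equation}\label{C3}
\int_{\R^2}k_\alpha(x)\ln(2+|x|)\,dx<\infty .
\end{equation}
It satisfies \eqref{b2} if and only if $|x|^{2\alpha}\cP K=o(1)$.
\item[(ii)] Suppose that $\alpha=\alpha_1(K)$ and that \eqref{C3} fails. The equation with curvature $\bar K$ has a radial solution $U$ of order $\alpha$, and
$$u_\alpha-\bar u_\alpha=O(1)\iff u_\alpha-U=O(1)\iff e^{2U}\cP K=O(1).$$
The same equivalences hold with $o(1)$ in place of $O(1)$.
\end{enumerate}
\end{teo}

\begin{corollary}\label{cor}
If $0<\alpha<\alpha_\sharp(K)$, then $u_\alpha$ satisfies \eqref{exp} with $\rho=O(|x|^{-\gamma})$ for every $\gamma<2(\alpha_\sharp(K)-\alpha)$, and for no $\gamma>2(\alpha_\sharp(K)-\alpha)$. In particular,
\begin{equation}\label{rate}
u_\alpha(x)=\alpha\ln|x|+c+O(|x|^{-1})+o(|x|^{-2\beta})\quad\mbox{for all }0<\beta<\alpha_\sharp(K)-\alpha .
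\end{equation}
If $\alpha>\alpha_\sharp(K)$, no solution satisfies \eqref{b1}. Under $(\mathbb H_1)$ we have $\alpha_\sharp(K)=\alpha_1(K)$, and each of \eqref{b1}, \eqref{b2} is attained exactly for those $\alpha>0$ which satisfy \eqref{C3}.
\end{corollary}

\begin{remark}
Hence, when $\alpha_1(K)>0$, the conclusion \eqref{cyz} holds for all $0<\alpha<\alpha_1(K)$ if and only if $\alpha_\sharp(K)=\alpha_1(K)$. This is strictly weaker than $(\mathbb H_1)$, see Section 5. The term $O(|x|^{-1})$ in \eqref{rate} is needed: if $K$ has compact support and is radial about $x_0\ne0$, then by uniqueness $u_\alpha=\alpha\ln|x-x_0|+c$ near infinity. For $|K|\le C|x|^{-\ell}$, a rate of the form \eqref{rate} essentially goes back to \cite{McO}.
\end{remark}

We now turn to arbitrary $K$ and arbitrary $\alpha>0$. Let $\Omega=\{|y|>1\}$ and $y^*=y/|y|^2$. The Green function and the Green operator of $\Omega$ are
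$$g_x(y)=\frac1{2\pi}\ln\frac{|y||x-y^*|}{|x-y|},\qquad G\sigma(x)=\int_\Omega g_x\sigma\,dy .$$
For $x\in\Omega$ and $r\ge1$, define
\begin{align*}
\cN_\alpha(x)&=\sup\Big\{\int_\Omega\sigma\ln\Big(1+\frac{k_\alpha\,(g_x-G\sigma)}{\sigma}\Big)dy:\ \sigma\ge0,\ G\sigma\le g_x\mbox{ in }\Omega\Big\},\\
\cE_\alpha(r)&=\sup\Big\{\int_{A_r}\tau\ln\Big(1+\frac{k_\alpha}{\tau}\Big)dy:\ \tau\ge0,\ \cP\tau\le1\mbox{ in }\R^2\Big\}.
\end{align*}
Here $\sigma$ and $\tau$ are measurable functions, and the integrands are zero where they vanish. The classes of test functions do not depend on $K$ or $\alpha$.

\begin{teo}\label{T3}
Let $\alpha>0$. The solution $u_\alpha$ exists if and only if $\liminf_{|x|\to\infty}\cN_\alpha(x)/\ln|x|=0$. In that case
\begin{equation}\label{formula}
u_\alpha(x)=\alpha\ln|x|-\tfrac12\,\cN_\alpha(x)+O(1),
\end{equation}
and
\begin{equation}\label{low}
\liminf_{|x|\to\infty}\frac{u_\alpha(x)}{\ln|x|}=\min\{\alpha,\alpha_\sharp(K)\}.
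\end{equation}
\end{teo}

Even when the remainder is unbounded, an expansion may hold in the mean. Write $\|v\|_{p,r}=\big(\overline{|v|^p}(r)\big)^{1/p}$.

\begin{teo}\label{T4}
Let $\alpha>0$ and $1\le p<\infty$.
\begin{enumerate}
\item[(i)] The solution $u_\alpha$ exists and satisfies $\|u_\alpha-\alpha\ln r-c\|_{p,r}\to0$ for some $c\in\R$ if and only if
\begin{equation}\label{W}
\sum_{j\ge1}j\,\cE_\alpha(2^j)<\infty .
\end{equation}
\item[(ii)] Let $\gamma>0$ be noninteger. The solution $u_\alpha$ exists and satisfies \eqref{exp} with $\|\rho\|_{p,r}=O(r^{-\gamma})$ if and only if $\cE_\alpha(r)=O(r^{-\gamma})$. In that case also $\rho(x)\le C|x|^{-\gamma}$ in $\Omega$.
\end{enumerate}
\end{teo}

\begin{remark}\label{rmean}
Since $\cE_\alpha(r)\le\int_{A_r}k_\alpha$, part (ii) applies whenever $0<\alpha<\alpha_1(K)$ and $\gamma<2(\alpha_1(K)-\alpha)$. So, without $(\mathbb H_1)$, the expansion \eqref{rate} holds for all $0<\beta<\alpha_1(K)-\alpha$, both in every $L^p$ mean and as a pointwise upper bound.
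\end{remark}

Several ingredients have precedents. Theorem \ref{T2}(i) is the analogue at infinity of a criterion on bounded domains, where a bounded solution exists exactly when $|K|$ has bounded Green potential (see \cite{KR2}); the barriers we use are as in \cite{CYZ}. Condition \eqref{C2} is modeled on Lindel\"of's condition for entire functions of integer order. The quantities $\cN_\alpha$ and $\cE_\alpha$ come from convex duality, in the spirit of Baras and Pierre \cite{BP}. The lower bound in \eqref{low} uses a substitution of the kind employed by Grigor'yan and Verbitsky \cite{GV}. The main point in Theorems \ref{T3} and \ref{T4} is that a linear Schr\"odinger equation with potential $|K|e^{2u}$ supplies almost extremal test functions.

\medskip
Section 2 collects facts on potentials and on solutions of finite order. Section 3 contains the proofs of Theorems \ref{T1} and \ref{T2}, and Section 4 those of Theorems \ref{T3} and \ref{T4}. In Section 5 we make the criteria explicit for curvatures concentrated on small discs. Constants $C$ may vary from line to line, and $a\asymp b$ means $a/C\le b\le Ca$.

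\section{Preliminaries}
We shall use three elementary estimates:
\begin{align}
\int_{A_r}|f|&\le C\sup_{A_r}\cP f,\label{P1}\\
\|\cP f\|_{p,r}&\le C_p\int_{r/2<|y|<3r/2}|f|\qquad(1\le p<\infty),\label{P2}\\
\cP f(x)&\le C_p|x|^{2-2/p}\|f\|_{L^p(D_x)}\qquad(1<p<\infty).\label{P3}
\end{align}
For \eqref{P1}, cover $A_r$ by a bounded number of discs $B_{|x|/4}(x)$ with $x\in A_r$; on such a disc the logarithm in $\cP f(x)$ is at least $\ln2$. Estimate \eqref{P2} is Minkowski's inequality, since $x\mapsto\ln^+\frac{r}{2|x-y|}$ has norm $\|\cdot\|_{p,r}$ bounded uniformly in $r$ and $y$. Estimate \eqref{P3} is H\"older's inequality.

\begin{lemma}\label{LH}
For every $p>1$, $\alpha_p(K)\le\alpha_\sharp(K)\le\alpha_1(K)$. Under $(\mathbb H_1)$, we have $\alpha_\sharp(K)=\alpha_1(K)$, and \eqref{C3} implies $|x|^{2\alpha}\cP K=o(1)$.
\end{lemma}

\noindent{\bf Proof.} The two inequalities follow from \eqref{P3} and \eqref{P1}. Assume $(\mathbb H_1)$. By H\"older's inequality, the set of $(p,s)$ with $p\ge1$ and
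$$\int_{\R^2}|K|^p(1+|x|)^{2s+2p-2}dx<\infty$$
is convex. It contains $(1,a)$ for every $a<\alpha_1(K)$, and some point with $p>1$. Hence $\liminf_{p\downarrow1}\alpha_p(K)\ge\alpha_1(K)$, as in \cite[Lemma 2.1]{CYZ}, and so $\alpha_\sharp(K)=\alpha_1(K)$.

In particular $\alpha_p(K)>0$, and thus $K\in L^p(\R^2)$, for some $p>1$. Splitting $D_x$ at $|x-y|=|x|^{-N}$, we get for large $|x|$
$$\cP K(x)\le C_N\ln|x|\Big(\int_{D_x}|K|+|x|^{-2N(1-1/p)}\|K\|_{L^p}\Big).$$
If $N$ is large and \eqref{C3} holds, this is $o(|x|^{-2\alpha})$.\hfill$\Box$

\medskip
For $0\le f\in L^1(\R^2)\cap L^\infty_{loc}(\R^2)$, put
$$\cL f(x)=\frac1{2\pi}\int_{\R^2}\ln\frac{|x-y|}{|y|}f(y)\,dy,\qquad\cT f=\cL f-\overline{\cL f}.$$
These functions are continuous, with $\Delta\cL f=f$ and $\Delta\cT f=f-\bar f$. The mean of $\ln|\cdot-y|$ on $\partial B_r$ is $\ln\max\{r,|y|\}$, so
\begin{equation}\label{mean}
2\pi\overline{\cL f}(r)=\int\ln^+\frac r{|y|}\,f\,dy=\|f\|_{L^1}\ln r-\int\ln\min\{r,|y|\}\,f\,dy
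\end{equation}
and
$$\cT f(x)+\cP f(x)=\frac1{2\pi}\int\ln\frac{\max\{|x-y|,|x|/2\}}{\max\{|x|,|y|\}}\,f(y)\,dy .$$
The last kernel lies in $[-\ln3,\ln2]$ and tends to $0$ as $|x|\to\infty$ for fixed $y$. Therefore
\begin{equation}\label{TP}
|\cT f+\cP f|\le\|f\|_{L^1},\qquad\cT f+\cP f=o(1),\qquad\|\cT f\|_{1,r}\le2\|f\|_{L^1}.
\end{equation}
The third bound holds because $\cT f\le\|f\|_{L^1}$ and $\overline{\cT f}=0$.

The next statement is the classical representation of subharmonic functions of logarithmic growth.

\begin{proposition}\label{Prep}
Let $u$ be a solution with $u\le C\ln(2+|x|)$, and let $\nu=|K|e^{2u}$. Then $u$ has order $\alpha=\frac1{2\pi}\int\nu\in(0,\infty)$, and
\begin{equation}\label{rep}
u=u(0)+\cL\nu=\bar u+\cT\nu=\bar u-\cP\nu+o(1).
\end{equation}
Moreover $r\bar u'(r)$ increases from $0$ to $\alpha$, and $\bar u(r)-\alpha\ln r$ decreases to
\begin{equation}\label{ca}
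c_\alpha:=u(0)-\frac1{2\pi}\int\nu\ln|y|\,dy\in[-\infty,\infty).
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Since $2\pi r\bar u'(r)=\int_{B_r}\nu$, the growth assumption gives $\nu\in L^1$. The function $h=u-u(0)-\cL\nu$ is harmonic and $h(0)=0$. As $\overline{\cL\nu}\ge0$, \eqref{TP} yields $\|h\|_{1,r}=2\overline{h^+}(r)=O(\ln r)$. By Poisson's formula and Liouville's theorem, $h=0$. This proves \eqref{rep}, which implies $\max_{\partial B_r}u=\bar u(r)+o(1)$. The remaining assertions follow from \eqref{mean}.\hfill$\Box$

\medskip
Uniqueness follows from a comparison principle, a variant of the extended maximum principle in \cite{KR1}.

\begin{lemma}\label{Lcomp}
Let $u$ and $\tilde u$ be solutions of orders $\alpha\le\tilde\alpha$, with nontrivial curvatures $K\le\tilde K\le0$ respectively. Then $u\le\tilde u$.
\end{lemma}

\noindent{\bf Proof.} The function $w=(u-\tilde u)^+$ is subharmonic, since $\Delta(u-\tilde u)\ge0$ where $u>\tilde u$. By \eqref{TP} and \eqref{rep}, $\bar w\le(\bar u-\bar{\tilde u})^++C=o(\ln r)$. Jensen's formula shows that the Riesz measure of $w$ vanishes. So $w$ is harmonic and nonnegative, hence constant. If this constant were positive, we would have $0=\Delta(u-\tilde u)\ge|K|e^{2\tilde u}(e^{2w}-1)$, which is impossible.\hfill$\Box$

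\begin{lemma}\label{Lbar}
Let $V$ be continuous with $\Delta V=|K|e^{2V+b}$, where $b\in L^\infty(\R^2)$. Then \eqref{eq} has a solution with $|u-V|\le\frac12\|b\|_\infty$.
\end{lemma}

\noindent{\bf Proof.} The functions $V-\frac12\|b\|_\infty$ and $V+\frac12\|b\|_\infty$ are a subsolution and a supersolution. Solve the equation between them on $B_n$, and let $n\to\infty$ along a subsequence, using interior estimates.\hfill$\Box$

\begin{lemma}\label{Lend}
Let $0<\alpha<\infty$. If $u_\beta$ exists for all $0<\beta<\alpha$, then $u_\alpha$ exists.
\end{lemma}

\noindent{\bf Proof.} By Lemma \ref{Lcomp}, $u_\beta$ is nondecreasing in $\beta$. Choose $r_0,\delta>0$ and a bounded set $E\subset\R^2\setminus B_{r_0}$ of positive measure on which $|K|\ge\delta$. Then $\int_Eu_\beta\le\int_Ee^{2u_\beta}\le2\pi\alpha/\delta$. Using \eqref{TP},
$$|E|\,\bar u_\beta(r_0)\le\int_Eu_\beta+\int_E|u_\beta-\bar u_\beta|\le C.$$
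As $0\le r\bar u_\beta'\le\alpha$ and $u_\beta\le\bar u_\beta+2\pi\alpha$, we obtain $u_\beta\le\alpha\ln(1+|x|)+C$ uniformly in $\beta$. By monotone convergence and interior estimates, the limit as $\beta\uparrow\alpha$ is a solution of total curvature $-2\pi\alpha$. It has order $\alpha$ by Proposition \ref{Prep}.\hfill$\Box$

\section{Proof of Theorems \ref{T1} and \ref{T2}}
From now on, $\nu=|K|e^{2u}$ for the solution $u$ under consideration. The following expansion isolates the two terms which can spoil the rate of convergence.

\begin{proposition}\label{Pexp}
Let $u$ have order $\alpha$, and suppose $\int_{A_r}\nu=O(r^{-\gamma})$ with $\gamma>0$. Then \eqref{exp} holds with $c=c_\alpha$, $b_m=-\frac1{2\pi m}\int y^m\nu\,dy$ and
$$\rho=-\cP\nu-Z+O(|x|^{-\gamma}).$$
Here $Z=0$ if $\gamma$ is not an integer, and otherwise
$$Z(x)=\frac1{2\pi\gamma}{\rm Re}\Big(x^{-\gamma}\int_{B_{|x|}}y^\gamma\nu\,dy\Big).$$
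\end{proposition}

\noindent{\bf Proof.} The constant $c_\alpha$ is finite. By \eqref{rep} and \eqref{ca},
$$u(x)-\alpha\ln|x|-c_\alpha+\cP\nu(x)=\frac1{2\pi}\int F(y/x)\nu(y)\,dy,\qquad F(z)=\ln\max\{|1-z|,\tfrac12\}.$$
Let $n$ be the integer part of $\gamma$. Then
$$\Big|F(z)+{\rm Re}\sum_{m=1}^n\frac{z^m}m\Big|\le C|z|^{n+1}\ \mbox{ if }|z|\le1,\qquad|F(z)|\le\ln(2|z|)\ \mbox{ if }|z|\ge1 .$$
Put $r=|x|$. Summing over dyadic annuli, we see that each of
$$r^{-n-1}\int_{B_r}|y|^{n+1}\nu,\qquad\int_{|y|>r}\ln\frac{2|y|}r\,\nu,\qquad r^{-m}\int_{|y|>r}|y|^m\nu\quad(1\le m<\gamma)$$
is $O(r^{-\gamma})$. The first bound controls the Taylor remainder in $B_r$, and the second the integral outside $B_r$. The third allows us to extend the moments of order $m<\gamma$ from $B_r$ to $\R^2$. If $\gamma=n$, the moment of order $n$ gives $-Z$.\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{T2}.} (i) Suppose $u$ satisfies \eqref{b1}. Then $\nu\asymp k_\alpha$ in $\Omega$, so $\cP\nu\asymp|x|^{2\alpha}\cP K$ for $|x|\ge2$. Since $c_\alpha$ is finite, \eqref{ca} gives \eqref{C3}. By \eqref{rep},
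$$u=\alpha\ln|x|+c_\alpha-\cP\nu+o(1).$$
Hence $\cP\nu$ is bounded. Taking means shows that the constant in \eqref{b2} can only be $c_\alpha$, so \eqref{b2} holds if and only if $\cP\nu=o(1)$.

Conversely, assume the two conditions. Let $f=\kappa|K|(1+|x|)^{2\alpha}$, with $\kappa>0$ chosen so that $\int f=2\pi\alpha$. By \eqref{mean} and \eqref{C3}, $\overline{\cL f}=\alpha\ln r+O(1)$. By \eqref{TP}, $\cT f$ is bounded. Thus $\cL f-\alpha\ln(1+|x|)$ is bounded, and Lemma \ref{Lbar} applies to $V=\cL f$.

\medskip
(ii) Since $\cP\bar K$ is radial, \eqref{P2} gives $\cP\bar K=O(|x|^{-2\beta})$ for all $\beta<\alpha$. By (i) and Lemma \ref{Lend}, $U$ exists, and it is radial by uniqueness. Put $f=|K|e^{2U}$. Then $\bar f=\Delta U$ and $\int f=2\pi\alpha$. Moreover $\cP f\asymp e^{2U}\cP K$, because $0\le rU'\le\alpha$.

Suppose $e^{2U}\cP K$ is bounded. Then so is $\cT f$, and $V=U+\cT f$ solves $\Delta V=|K|e^{2V-2\cT f}$. Lemma \ref{Lbar} gives $u_\alpha=U+O(1)$, and this in turn implies $u_\alpha-\bar u_\alpha=O(1)$.

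Suppose next that $u=u_\alpha$ satisfies $u-\bar u=O(1)$. Averaging \eqref{eq},
\begin{equation}\label{av}
\Delta\bar u=|\bar K|e^{2\bar u+b},\qquad|b(r)|\le2\max_{\partial B_r}|u-\bar u| .
\end{equation}
Lemma \ref{Lbar} for $\bar K$ and uniqueness give $\bar u=U+O(1)$. Hence $\cP\nu\asymp e^{2U}\cP K$, which is bounded by \eqref{rep}. This proves the first set of equivalences. It also shows that $u-\bar u=o(1)$ if and only if $e^{2U}\cP K=o(1)$.

Clearly $u-U=o(1)$ implies $u-\bar u=o(1)$. For the converse, we have $b=o(1)$ in \eqref{av}. The bounded function $w(t)=(\bar u-U)(e^t)$ solves
$$w''=q(t)\,(e^{2w+b}-1),\qquad q(t)=e^{2t}\big(|\bar K|e^{2U}\big)(e^t).$$
Here $\int_0^\infty tq\,dt=\infty$. Otherwise \eqref{ca} would give $U=\alpha\ln r+O(1)$, and \eqref{C3} would hold. Fix $\e>0$. For large $t$ we have $|b|\le\e$, so $z=(|w|-\e)^+$ satisfies $z''\ge(1-e^{-\e})q$ wherever $z>0$. Thus $z$ is bounded and convex for large $t$. It therefore has a limit, and $\int^\infty tz''<\infty$. The limit must be $0$, as $\int^\infty tq=\infty$. Since $\e$ is arbitrary, $w\to0$.\hfill$\Box$

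\bigskip
\noindent{\bf Proof of Theorem \ref{T1}.} Suppose \eqref{exp} holds with $\rho=O(|x|^{-\gamma})$. Then $\Delta\rho=\nu\asymp k_\alpha$ in $\Omega$. Green's formula in $D_x$ gives
$$\cP\nu(x)=\frac1{|\partial D_x|}\int_{\partial D_x}\rho\,ds-\rho(x)=O(|x|^{-\gamma}),$$
so \eqref{C1} is necessary.

Now assume \eqref{C1}. By \eqref{P1}, $\int_{A_r}k_\alpha=O(r^{-\gamma})$. Hence Theorem \ref{T2}(i) provides a solution $u$ with \eqref{b1}. Its uniqueness and total curvature are given by Lemma \ref{Lcomp} and Proposition \ref{Prep}. We have $\cP\nu=O(|x|^{-\gamma})$, and Proposition \ref{Pexp} applies. This settles the case of noninteger $\gamma$.

Let $\gamma$ be an integer. If $\int_{B_r}y^\gamma\nu$ is bounded, Proposition \ref{Pexp} gives the required expansion. Conversely, suppose such an expansion holds. Then, on $\partial B_r$, $Z$ differs by $O(r^{-\gamma})$ from a trigonometric polynomial of degree less than $\gamma$. Taking the Fourier coefficient of order $\gamma$, we find that $\int_{B_r}y^\gamma\nu$ is bounded.

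Finally, the case $\gamma=\frac12$ gives $\nu=e^{2c_\alpha}k_\alpha\big(1+O(|y|^{-1/2})\big)$. So $\int|y|^\gamma|\nu-e^{2c_\alpha}k_\alpha|<\infty$, and the boundedness of $\int_{B_r}y^\gamma\nu$ is equivalent to \eqref{C2}.\hfill$\Box$

\medskip
Corollary \ref{cor} follows from Theorem \ref{T1}, Theorem \ref{T2}(i) and Lemma \ref{LH}. Indeed, for $\gamma<2(\alpha_\sharp(K)-\alpha)$ condition \eqref{C2} is automatic, since $\int|y|^\gamma k_\alpha<\infty$ by \eqref{P1}.

\section{Proof of Theorems \ref{T3} and \ref{T4}}

\subsection{Truncated curvatures}
Fix $\alpha>0$ and $n_0$ such that $K\chi_{B_{n_0}}$ is nontrivial. For $n\ge n_0$, Theorem \ref{T2}(i) gives a solution $v_n$ satisfying \eqref{b1} for the curvature $K\chi_{B_n}$. Put $\nu_n=\Delta v_n$, so that $\int\nu_n=2\pi\alpha$. By Lemma \ref{Lcomp} the sequence $v_n$ is nonincreasing. In particular there is $C_0\ge0$ such that
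\begin{equation}\label{up}
v_n(x)\le\alpha\ln|x|+C_0\quad\mbox{for }|x|\ge1,\ n\ge n_0 .
\end{equation}

\begin{lemma}\label{Ltight}
If $\inf_{R>0}\sup_n\int_{|y|>R}\nu_n=0$, then $u_\alpha$ exists.
\end{lemma}

\noindent{\bf Proof.} The $\nu_n$ are bounded in $L^1(\R^2)$ and in $L^\infty_{loc}$. Hence $v_n-v_n(0)=\cL\nu_n$ is locally bounded, uniformly in $n$. For some $R$ we have $\int_{B_R}\nu_n\ge\pi\alpha$ for all $n$, so $v_n(0)$ is bounded below. By interior estimates, $v_n$ converges locally uniformly to a solution $u\le v_{n_0}$ of \eqref{eq}. The hypothesis gives $\int|K|e^{2u}=2\pi\alpha$, and $u$ has order $\alpha$ by Proposition \ref{Prep}.\hfill$\Box$

\subsection{The pointwise formula}

\begin{lemma}\label{Ldual}
Let $\mu\ge0$ be integrable on $\Omega$ and bounded on bounded sets. Let $\phi=G\mu$ and $\Lambda\ge1$.
\begin{enumerate}
\item[(a)] If $k_\alpha\le\Lambda\mu e^{2\phi}$ in $\Omega$, then $\cN_\alpha\le2\phi+\ln\Lambda$ in $\Omega$.
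\item[(b)] If $\mu e^{2\phi}\le\Lambda k_\alpha$ in $\Omega$, then $2\phi\le\cN_\alpha+2+\ln\Lambda$ in $\Omega$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Fix $x\in\Omega$. Let $\sigma\ge0$ satisfy $\zeta:=g_x-G\sigma\ge0$. For $r>1$, the mean of $g_z$ on $\partial B_r$ is $\frac1{2\pi}\ln\min\{r,|z|\}$. Averaging $G\sigma\le g_x$ over $\partial B_r$, dividing by $\ln r$ and letting $r\downarrow1$, we get $\int\sigma\le1$. By the symmetry of the Green function,
\begin{equation}\label{id}
\phi(x)=\int_\Omega\mu\zeta+\int_\Omega\sigma\phi .
\end{equation}

(a) Where $\sigma>0$, we have $1+k_\alpha\zeta/\sigma\le\Lambda e^{2\phi}(1+\mu\zeta/\sigma)$. Using $\ln(1+s)\le s$ and \eqref{id},
$$\int_\Omega\sigma\ln\Big(1+\frac{k_\alpha\zeta}\sigma\Big)\le\ln\Lambda+2\int_\Omega\sigma\phi+\int_\Omega\mu\zeta\le\ln\Lambda+2\phi(x).$$

(b) The hypothesis is preserved when $\mu$ is restricted to a subset, since this decreases $\phi$. By monotone convergence we may therefore assume that $\mu$ has compact support in $\Omega\setminus\{x\}$. Let $\psi$ be the bounded solution of
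$$-\Delta\psi+\mu\psi=\mu g_x\ \mbox{ in }\Omega,\qquad\psi=0\ \mbox{ on }\partial\Omega .$$
After the inversion $y\mapsto y^*$, this is a Dirichlet problem in $B_1$ with bounded data and bounded nonnegative potential. The function $\psi-g_x$ is subharmonic where it is positive, so the maximum principle in $B_1$ gives $\psi\le g_x$.

Take $\sigma=\mu(g_x-\psi)\ge0$. Then $G\sigma=\psi$, so $\sigma$ is admissible and $\sigma=\mu\zeta$. Where $\sigma>0$, we have $k_\alpha\zeta/\sigma=k_\alpha/\mu\ge e^{2\phi}/\Lambda$. Hence, by \eqref{id},
$$\cN_\alpha(x)\ge2\int_\Omega\sigma\phi-\ln\Lambda=2\phi(x)-2\int_\Omega\sigma-\ln\Lambda\ge2\phi(x)-2-\ln\Lambda.\eqno\Box$$

\medskip
\noindent{\bf Proof of Theorem \ref{T3}.} Suppose $u=u_\alpha$ exists, and set $H=u-\alpha\ln|x|+G\nu$. By \eqref{rep},
$$H(x)=u(0)+\frac1{2\pi}\int_{B_1}\ln\frac{|x-y|}{|x||y|}\,\nu\,dy+\frac1{2\pi}\int_\Omega\ln\frac{|x-y^*|}{|x|}\,\nu\,dy .$$
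Since $\nu\in L^1\cap L^\infty_{loc}$, $H$ is harmonic in $\Omega$, bounded and continuous for $|x|\ge1$, and equal to $u$ on $\partial\Omega$. Moreover $\nu e^{2G\nu}=k_\alpha e^{2H}$. Both parts of Lemma \ref{Ldual} apply, and give $|2G\nu-\cN_\alpha|\le C$. This is \eqref{formula}. As $u$ has order $\alpha$, it follows that $\liminf\cN_\alpha/\ln|x|=0$.

Conversely, assume that this lower limit is zero. The bounded harmonic functions $H_n$ associated with $v_n$ satisfy $H_n\le C_0$, by \eqref{up} and the maximum principle. Thus $\nu_ne^{2G\nu_n}\le e^{2C_0}k_\alpha$. For $|y|\ge|x|>4$ we have $2\pi g_x(y)\ge\ln(|x|/4)$. Lemma \ref{Ldual}(b) therefore yields
$$\frac1\pi\ln\frac{|x|}4\int_{|y|>|x|}\nu_n\le2G\nu_n(x)\le\cN_\alpha(x)+2+2C_0 .$$
By Lemma \ref{Ltight}, $u_\alpha$ exists.

\medskip
It remains to prove \eqref{low}. Fix $x\in\Omega$, and let $\phi$ be the Green potential of $\nu$ in $D_x$, so that $\phi(x)=\cP\nu(x)$. The function $u+\phi$ is harmonic in $D_x$. Hence, by \eqref{TP} and $0\le r\bar u'\le\alpha$,
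$$u+\phi\le M:=\max_{\partial D_x}u\le\bar u(|x|)+C\quad\mbox{in }D_x.$$
It follows that $-\Delta e^{2\phi}\le2\nu e^{2\phi}\le2e^{2M}|K|$ in $D_x$, with $e^{2\phi}=1$ on $\partial D_x$. So $e^{2\cP\nu(x)}\le1+2e^{2M}\cP K(x)$, and \eqref{rep} gives
$$e^{-2u(x)}\le C\big(e^{-2\bar u(|x|)}+\cP K(x)\big).$$
This proves the inequality $\ge$ in \eqref{low}.

For the opposite inequality, suppose $u\ge\beta\ln|x|$ near infinity for some $\beta\in\R$. Then $\beta\le\alpha$, and for large $|x|$
$$|x|^{2\beta}\cP K\le C\cP\nu\le C(\bar u-u+1)=O(\ln|x|).$$
Hence $\beta\le\alpha_\sharp(K)$.\hfill$\Box$

\subsection{The Wiener test}
We compare $\cE_\alpha(r)$ with the curvature carried by an annulus.

\begin{lemma}\label{LE}
Let $r\ge1$.
\begin{enumerate}
\item[(a)] Let $v$ be a solution with curvature $\tilde K$, where $K\le\tilde K\le0$. If $v\le\alpha\ln|x|+C_0$ in $\Omega$ with $C_0\ge0$, then $\int_{A_r}\Delta v\le C(\alpha,C_0)\,\cE_\alpha(r)$.
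\item[(b)] If $u=u_\alpha$ exists and $c_\alpha>-\infty$, then $\cE_\alpha(r)\le C\int_{r/2<|y|<3r}\nu$, with $C$ independent of $r$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} (a) Let $\mu=\chi_{A_r}\Delta v$, and let $\phi$ be its Green potential in $B_{6r}$. The function $v+\phi$ is subharmonic there, so $v+\phi\le\alpha\ln(6r)+C_0$. Thus $\mu e^{2\phi}\le\Lambda k_\alpha$ with $\Lambda=6^{2\alpha}e^{2C_0}$. Solve
$$-\Delta\psi=\mu(1-\psi)=:\tau\ \mbox{ in }B_{6r},\qquad\psi=0\ \mbox{ on }\partial B_{6r},$$
and extend $\tau$ by zero. The maximum principle gives $0\le\psi\le1$, so $0\le\tau\le\mu$.

If $|x|\ge4r$, then $\cP\tau(x)=0$. Otherwise $D_x\subset B_{6r}$ and $\cP\tau(x)\le\psi(x)\le1$. So $\tau$ is admissible for $\cE_\alpha(r)$. Where $\tau>0$,
$$\Lambda\ln\Big(1+\frac{k_\alpha}\tau\Big)\ge\Lambda\ln\Big(1+\frac{e^{2\phi}}\Lambda\Big)\ge\ln(1+e^{2\phi})\ge\ln2+\phi\ge\frac{1+\phi}2 .$$
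Since $\int\mu\psi=\int\tau\phi$, we conclude that $\int\mu=\int\tau(1+\phi)\le2\Lambda\,\cE_\alpha(r)$.

\medskip
(b) By \eqref{rep}, $k_\alpha\le C\nu e^{2\cP\nu}$ in $\Omega$. Hence every admissible $\tau$ satisfies
$$\tau\ln(1+k_\alpha/\tau)\le2\tau\,\cP\nu+C\nu\quad\mbox{a.e. in }A_r .$$
If $x\in A_r$ and $y\in D_x$, then $r/2<|y|<3r$ and $\ln\frac{|x|}{2|x-y|}\le\ln2+\ln^+\frac{|y|}{2|x-y|}$. Fubini's theorem and \eqref{P1} give
$$\int_{A_r}\tau\,\cP\nu\le\int_{r/2<|y|<3r}\nu(y)\Big(\int_{A_r}\tau+\cP\tau(y)\Big)dy\le C\int_{r/2<|y|<3r}\nu.\eqno\Box$$

\medskip
\noindent{\bf Proof of Theorem \ref{T4}.} Applying Lemma \ref{LE}(a) to $v_n$ and using Lemma \ref{Ltight}, we see that
\begin{equation}\label{suff}
\sum_{j\ge1}\cE_\alpha(2^j)<\infty\quad\Longrightarrow\quad u_\alpha\mbox{ exists}.
\end{equation}
Whenever $u_\alpha$ exists, Proposition \ref{Prep} gives $u_\alpha\le\alpha\ln|x|+C$ in $\Omega$, so Lemma \ref{LE}(a) applies to it as well.

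(i) By \eqref{rep} and \eqref{P2}, $\|u_\alpha-\bar u_\alpha\|_{p,r}\to0$. So the stated convergence holds if and only if $c_\alpha>-\infty$. By \eqref{ca}, this means $\sum_jj\int_{A_{2^j}}\nu<\infty$. The claim now follows from \eqref{suff} and Lemma \ref{LE}.

(ii) If $\cE_\alpha(r)=O(r^{-\gamma})$, then $u_\alpha$ exists and $\int_{A_r}\nu=O(r^{-\gamma})$. Proposition \ref{Pexp} gives $\rho=-\cP\nu+O(|x|^{-\gamma})$. Both bounds on $\rho$ follow, by \eqref{P2} and $\cP\nu\ge0$.

Conversely, suppose $\|\rho\|_{p,r}=O(r^{-\gamma})$. Taking means in \eqref{exp} and using \eqref{mean}, we get $c=c_\alpha$ and
$$\ln2\int_{|y|>2r}\nu\le\int\ln^+\frac{|y|}r\,\nu\,dy=2\pi\bar\rho(r)=O(r^{-\gamma}).$$
Lemma \ref{LE}(b) completes the proof.\hfill$\Box$

\begin{remark}\label{rCL}
By \eqref{suff}, Remark \ref{rmean} and Lemma \ref{Lend}, $u_\alpha$ exists for every finite $\alpha\in(0,\alpha_1(K)]$. For $\alpha<\alpha_1(K)$, the solution $u$ of \cite{CL} has total curvature $-2\pi\alpha$ and satisfies $\nabla(u-\alpha\ln|x|)\in L^2(\Omega)$. Poincar\'e's inequality bounds the mean of $|u|$ on $A_r$ by $O(\ln r)$, and subharmonicity then gives $u\le C\ln(2+|x|)$. So $u=u_\alpha$ by Proposition \ref{Prep}. Their endpoint solution is the increasing limit in Lemma \ref{Lend}.
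\end{remark}

\section{Exotic curvatures and anisotropic solutions}
We finish with a family which contains the example of \cite{CYZ}. Let
\begin{equation}\label{bump}
K(x)=-\sum_nm_nr_n^{-2}\,\eta\Big(\frac{x-a_n}{r_n}\Big),\qquad\chi_{B_{1/2}}\le\eta\le\chi_{B_1},
\end{equation}
where $m_n>0$, $0<r_n\le\frac14$, $|a_n|\ge2$, and $|a_n-a_k|\ge1$ for $n\ne k$. Put
$$\lambda_n=\ln\frac{|a_n|}{2r_n},\qquad t_n=m_n\lambda_n|a_n|^{2\alpha}.$$

\begin{proposition}\label{Pb}
Let $K$ be given by \eqref{bump} with $\sum_n\lambda_n^{-1}\ln|a_n|<\infty$, and let $\alpha>0$.
\begin{enumerate}
\item[(i)] A solution with \eqref{b1} exists if and only if $t_n$ is bounded. It satisfies \eqref{b2} if and only if $t_n\to0$.
\item[(ii)] The solution $u_\alpha$ exists and has $c_\alpha>-\infty$ if and only if
$$\sum_n\frac{\ln|a_n|}{\lambda_n}\ln(1+t_n)<\infty.$$
\end{enumerate}
\end{proposition}

\noindent{\bf Proof.} Let $E_n=B_{r_n}(a_n)$ and $\tau_n=\lambda_n^{-1}r_n^{-2}\eta\big((\cdot-a_n)/r_n\big)$. Then $k_\alpha\asymp t_n\tau_n$ on $E_n$ and $\int\tau_n\asymp\lambda_n^{-1}$. The potential $\cP\tau_n(x)$ vanishes unless $|x|\asymp|a_n|$, and direct integration gives
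$$\cP\tau_n\le C,\qquad\cP\tau_n(a_n)\ge\frac1C,\qquad\cP\tau_n(x)\le C\frac{\ln|a_n|}{\lambda_n}\ \mbox{ if }|x-a_n|\ge\frac12 .$$
For each $x$, at most one index has $|x-a_n|<\frac12$. Hence $\cP(\sum\tau_n)\le C$, and
$$\limsup_{|x|\to\infty}|x|^{2\alpha}\cP K(x)\asymp\limsup_{n\to\infty}t_n .$$
If $t_n$ is bounded, \eqref{C3} holds too. So (i) follows from Theorem \ref{T2}(i).

Testing $\cE_\alpha$ with a small multiple of $\sum\tau_n$ shows that \eqref{W} implies the convergence of the series in (ii). Conversely, if $\cP\tau(a_n)\le1$, then $s:=\int_{E_n}\tau\le2\pi/\lambda_n$. By Jensen's inequality and the monotonicity of $s\mapsto s\ln(1+a/s)$,
\begin{equation}\label{J}
\int_{E_n}\tau\ln\Big(1+\frac{k_\alpha}\tau\Big)\le s\ln\Big(1+\frac{Ct_n}{\lambda_ns}\Big)\le\frac C{\lambda_n}\ln(1+t_n).
\end{equation}
Each $E_n$ meets at most two of the annuli $A_{2^j}$. So the convergence of the series implies \eqref{W}, and Theorem \ref{T4}(i) gives (ii).\hfill$\Box$

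\subsection{The curvature of Chen, Ye and Zhou}
Take $a_n=(n,0)$, $m_n=n^{-\ell}$ and $r_n=e^{-n^q}$ for $n\ge2$, where $\ell>q>1$. Then $t_n\sim n^{2\alpha-\ell+q}$, and
$$\alpha_\sharp(K)=\frac{\ell-q}2<\frac{\ell-1}2=\alpha_1(K).$$
Proposition \ref{Pb}(i) recovers \cite[Theorem 1.2]{CYZ}. The series in (ii) converges for every $\alpha>0$. So the family $u_\alpha$ continues past $\alpha_1(K)$, and $u_\alpha-\alpha\ln|x|$ always converges in the mean. On the other hand, \eqref{low} gives $\liminf u_\alpha/\ln|x|=\frac{\ell-q}2$ for all $\alpha\ge\frac{\ell-q}2$.

\subsection{A lacunary curvature}
Take $a_n=(e^n,0)$, $m_n=e^{-2n}$ and $r_n=e^{-n^3}$ for $n\ge2$. Then $t_n\sim n^3e^{2(\alpha-1)n}$ and $\alpha_\sharp(K)=\alpha_1(K)=1$. Since $\int_{E_n}|K|^p\asymp e^{2(p-1)n^3-2pn}$, we have $\alpha_p(K)=-\infty$ for all $p>1$. So $(\mathbb H_1)$ fails, and yet \eqref{rate} holds on the whole range $0<\alpha<\alpha_1(K)$.

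For $\alpha=1$, the remainder $u_\alpha-\alpha\ln|x|$ is unbounded but converges in the mean. For every $\alpha>1$, the solution $u_\alpha$ still exists, by \eqref{J} and \eqref{suff}. The series in Proposition \ref{Pb}(ii) now diverges, so $u_\alpha-\alpha\ln|x|\to-\infty$ as $|x|\to\infty$.

\end{document}
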